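\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\smallskip}

\title{Angular Energy Quantization without Neck Analysis for Elliptic
Systems with Antisymmetric Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laurain and Rivi\`ere on the
quantization of the angular energy for the planar system
$-\Delta u=\Om\cdot\nabla u$ with antisymmetric $\Om\in L^2$. Once the bubbles
are subtracted, Green's formula bounds the angular derivative of the remainder
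in a weighted $L^1$ space, and $\eps$-regularity shows that its gradient tends
to zero in a weighted $L^3$ space. The Cauchy--Schwarz inequality concludes.
The proof needs no bubble tree, no neck regions and no Lorentz spaces. The full
energy quantization for conformally invariant Lagrangians follows.
\end{abstract}

\medskip
{\bf A.M.S. Classification:} 35J47, 35B44, 58E20, 26D10

\tableofcontents

\section*{Introduction}

In two dimensions the Dirichlet energy is conformally invariant. A sequence of
critical points of a conformally invariant Lagrangian can therefore concentrate
at smaller and smaller scales while its energy stays bounded. Rivi\`ere
\cite{Ri} found a common form for the Euler--Lagrange equations of such
Lagrangians, among them those of harmonic maps and of surfaces with prescribed
mean curvature:
\begin{equation}\label{sys}
-\Delta u=\Om\cdot\nabla u,\qquad \Om\ \text{antisymmetric}.
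\end{equation}
By a {\it solution} on an open set $U\subset\R^2$ we mean a pair $(u,\Om)$ with
$u\in W^{1,2}_{loc}(U,\R^n)$, $\nabla u\in L^2(U)$ and
$\Om\in L^2(U,so(n)\otimes\R^2)$, which satisfies (\ref{sys}) in the sense of
distributions.

Blowing up a concentrating sequence produces solutions on $\R^2$, called
{\it bubbles}. The {\it energy quantization} problem, which goes back to Sacks
and Uhlenbeck \cite{SU}, asks whether the bubbles carry all the energy lost in
the weak limit. For harmonic maps they do, see \cite{Jo,DT,Pa}. For the general
system (\ref{sys}), Laurain and Rivi\`ere \cite{LR} showed that this fails for
the radial part of the energy and holds for the angular part. Our purpose is to
give a simpler proof of their main theorem, which is the following.

\begin{thm}[\cite{LR}]\label{main}
Let $(u_k,\Om_k)$ be solutions on $B_1$ such that
\[
\int_{B_1}\left(|\nabla u_k|^2+|\Om_k|^2\right)dx\le M,
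\]
with additive constants chosen so that the mean values of the $u_k$ are bounded.
After passing to a subsequence, one can find a solution $(u_\infty,\Om_\infty)$
on $B_1$ with $u_\infty\in W^{2,1}_{loc}$, an integer $l\ge1$ and, for
$1\le i\le l$,
\begin{enumerate}
\item solutions $(\om^i,\Om^i)$ on $\R^2$,
\item points $a^i_k\in B_1$ converging to $a^i_\infty\in B_1$,
\item scales $\la^i_k>0$ converging to zero,
\end{enumerate}
with the following properties. Set $S=\{a^1_\infty,\dots,a^l_\infty\}$ and
\[
\om^i_k(x)=\om^i\Big(\frac{x-a^i_k}{\la^i_k}\Big),\qquad
d_k(x)=\min_{1\le i\le l}\big(\la^i_k+|x-a^i_k|\big),\qquad
X_k=\nabla^\perp d_k .
\]
Then $\Om_k\rightharpoonup\Om_\infty$ in $L^2(B_1)$, $u_k\to u_\infty$ in
$W^{1,p}_{loc}(B_1\setminus S)$ for every $1\le p<\infty$, and
\begin{equation}\label{quant}
\Big\langle\nabla\Big(u_k-u_\infty-\sum_{i=1}^l\om^i_k\Big),X_k\Big\rangle
\longrightarrow0\quad\text{in }L^2_{loc}(B_1).
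\end{equation}
If in addition $|\Om_k|\le C(1+|\nabla u_k|)$, then $u_k\to u_\infty$ in
$C^{1,\eta}_{loc}(B_1\setminus S)$ for every $0\le\eta<1$.
\end{thm}

As in \cite{LR}, some of the $\om^i$ may be constant.\footnote{This cannot be
avoided: consider $u_k(x)=\om(kx)/\log k$ for a bounded non-constant bubble
$\om$. We have also made three points of the original statement precise. The
bubbles are rescaled so as to concentrate at $a^i_k$. The constants must be
normalized, as $u_k\equiv k$ shows. The $W^{2,1}$ regularity of $u_\infty$ can
only be local, since a harmonic function in $W^{1,2}(B_1)\setminus W^{2,1}(B_1)$
is the limit of its smooth dilates. The hypothesis $u_k\in W^{2,1}$ of
\cite{LR} is not needed.}

The proof in \cite{LR} builds a bubble tree and estimates $u_k$ on each of the
degenerating annuli, or {\it necks}, which join its pieces. On a neck the angular
derivative is bounded in the Lorentz space $L^{2,1}$, by means of a gauge change,
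Hodge decompositions and Wente estimates that are uniform in the conformal
class. This bound is then paired with the smallness of the gradient in
$L^{2,\infty}$, a method due to Lin and Rivi\`ere \cite{LinR}. Lamm and Sharp
\cite{LS} developed this approach further. Recently Li and Qi \cite{LQ} gave
another treatment of the necks, based on three-circle inequalities for almost
harmonic functions on cylinders. They take the decomposition into bubbles and
necks from \cite{LR}.

We dispense with both the decomposition and the neck estimate. Let
$w_k=u_k-u_\infty-\sum_i\om^i_k$. On any compact set $K\subset B_1$, since
$|X_k|=1$ almost everywhere, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_K|\langle\nabla w_k,X_k\rangle|^2\,dx\le
\left(\int_K\frac{|\langle\nabla w_k,X_k\rangle|}{d_k}\,dx\right)^{1/2}
\left(\int_K d_k\,|\nabla w_k|^3\,dx\right)^{1/2}.
\end{equation}
The second factor tends to zero once all the bubbles have been removed. The main
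point is that the first factor is bounded {\it merely because $\Delta w_k$ is
bounded in $L^1$}. This takes a few lines, involves no compensation, and does
not depend on the relative position of the points $a^i_k$. Antisymmetry enters
only through the $\eps$-regularity theorem on a disc, on which the earlier
proofs also rest. That theorem is the only result beyond textbook analysis that
we quote in proving theorem~\ref{main}.

For completeness we also recover the two other theorems stated in the
introduction of \cite{LR}. The first is the estimate on an annulus. We do not
use it, but it too has a short proof.

\begin{thm}[\cite{LR}]\label{annulus}
There are $\eps_0>0$ and $C$, depending only on $n$, with the following
property. Let $0<4r<R$, and let $(u,\Om)$ be a solution on
$B_R\setminus\overline{B_r}$ such that
$\int_{B_{2\rho}\setminus B_\rho}|\Om|^2\,dx\le\eps_0$ for $r<\rho<R/2$. Then
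\[
\int_{B_{R/2}\setminus B_{2r}}\Big|\frac1\rho\frac{\p u}{\p\theta}\Big|^2dx
\le C\,(1+\|\Om\|_2)\,\|\nabla u\|_2
\sup_{r<\rho<R/2}\|\nabla u\|_{L^2(B_{2\rho}\setminus B_\rho)} .
\]
\end{thm}

The second is the quantization of the whole energy in the variational case.

\begin{thm}[\cite{LR}]\label{full}
Let $N$ be a $C^2$ submanifold of $\R^n$ which is a closed subset and has
bounded second fundamental form. Let $\beta$ be a $C^1$ two-form on $N$ with
$d\beta$ bounded. Let $u_k:B_1\to N$ be critical points of
\begin{equation}\label{lag}
F(u)=\int_{B_1}|\nabla u|^2\,dx+\int_{B_1}u^*\beta
\end{equation}
which are bounded in $W^{1,2}$. Along a subsequence, there are a solution
$u_\infty$ of the Euler--Lagrange equation on $B_1$, non-constant solutions
$\om^1,\dots,\om^m$ of that equation on $\R^2$ with $m\ge0$, and points and
scales as in theorem~\ref{main}, such that $u_k\to u_\infty$ in
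$C^{1,\eta}_{loc}(B_1\setminus\{a^1_\infty,\dots,a^m_\infty\})$ for every
$0\le\eta<1$ and
\[
\nabla\Big(u_k-u_\infty-\sum_{i=1}^m\om^i_k\Big)\longrightarrow0
\quad\text{in }L^2_{loc}(B_1).
\]
\end{thm}

Section~\ref{prelim} recalls the $\eps$-regularity theorem and derives the
compactness facts we need. Section~\ref{hardy} contains the inequality behind
the first factor in (\ref{CS}). Theorems~\ref{main} and \ref{annulus} are proved
in section~\ref{ang}, and theorem~\ref{full} in section~\ref{conf}. The appendix
serves only to reach every exponent $p$ in the convergence away from $S$.

The contribution of this note is the splitting (\ref{CS}) and the proof it
makes possible; the tools have earlier sources. Playing a bounded norm against a
small one is the idea of \cite{LinR}. Extracting bubbles along orthogonal
rescalings is the method of Struwe \cite{St} and Brezis and Coron \cite{BC}, see
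also G\'erard \cite{Ge}, and Morrey norms are used for this purpose by Palatucci
and Pisante \cite{PP}. Lemma~\ref{H} is an elementary relative of the $L^1$ Hardy
inequalities of Maz'ya \cite{Ma} and of Bousquet and Van Schaftingen \cite{BV}.
The test function in the proof of theorem~\ref{annulus} comes from \cite{SU,DT},
and the pointwise use of the Hopf differential in section~\ref{conf} follows
\cite{LS}.

\section{Small energy estimates and weak limits}\label{prelim}

The following theorem originates in \cite{Ri}. In this form it is theorem~1.1 of
Sharp and Topping \cite{ST} with $p=4/3$ and $f=0$, rescaled and combined with
the Poincar\'e and Sobolev inequalities.

\begin{thm}[$\eps$-regularity, \cite{Ri,ST}]\label{ereg}
There are $\eps_0>0$ and $C$, depending only on $n$, such that every solution on
a disc $B_{2r}(x)$ with $\int_{B_{2r}(x)}|\Om|^2\le\eps_0$ satisfies
\begin{equation}\label{reg}
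\|\nabla u\|_{L^4(B_r(x))}+\|\nabla^2u\|_{L^{4/3}(B_r(x))}
\le C\,r^{-1/2}\,\|\nabla u\|_{L^2(B_{2r}(x))}.
\end{equation}
\end{thm}

In particular every solution belongs to $W^{2,4/3}_{loc}$. Letting $r\to\infty$
in (\ref{reg}), we also see that
\begin{equation}\label{gap}
\int_{\R^2}|\Om|^2\,dx>\eps_0\quad
\text{for every solution on $\R^2$ with $u$ non-constant.}
\end{equation}

\noindent{\bf Notation:} We write $B_r=B_r(0)$ and $x^\perp=(-x_2,x_1)$. All
pointwise norms are Euclidean, and $\langle\nabla u,X\rangle\in\R^n$ is the
derivative of $u$ in the direction $X$. The fields $\nabla u$ and $\Om$ of a
solution are extended by zero outside its domain. Constants $C$ never depend on
$k$.

\begin{defi}
A {\rm frame} in an open set $U$ is a sequence $(a_k,\la_k)$ in
$\R^2\times(0,\infty)$ such that $a_k$ converges to a point $a_\infty\in U$ and
$\la_k\to0$.
\end{defi}

The first lemma is a selection of Vitali type. It tells us on which discs
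theorem~\ref{ereg} can be used.

\begin{lemma}\label{discs}
Let $f_k\ge0$ be bounded in $L^1(U)$, where $U\subset\R^2$ is open and non-empty.
Along a subsequence, there is a finite non-empty family of frames
$(a^i_k,\la^i_k)$ in $U$ for which $d_k(x)=\min_i(\la^i_k+|x-a^i_k|)$ has the
following property. For every compact $K\subset U$ there is $c>0$ such that, for
$k$ large and all $x\in K$,
\begin{equation}\label{light}
B_{2cd_k(x)}(x)\subset U\qquad\text{and}\qquad
\int_{B_{2cd_k(x)}(x)}f_k\le\eps_0 .
\end{equation}
In particular, every point of $U$ other than the $a^i_\infty$ is the center of a
fixed disc on which $\int f_k\le\eps_0$ for $k$ large.
\end{lemma}

\begin{proof}[Proof of lemma~\ref{discs}]
Extend $f_k$ by zero. For fixed $k$, call a disc {\it heavy} if the integral of
$f_k$ over it exceeds $\eps_0$. The radii of heavy discs have a positive lower
bound. Choose heavy discs $B_{\la^i_k}(a^i_k)$ one after the other, each disjoint
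from its predecessors and with radius at most twice the infimum of the radii then
available. The process stops after at most $\|f_k\|_1/\eps_0$ steps. Any heavy
disc $B_s(x)$ meets a chosen disc, and the first one it meets has
$\la^i_k\le2s$. For this index,
\begin{equation}\label{five}
\la^i_k+|x-a^i_k|<5s .
\end{equation}

Pass to a subsequence along which the number of chosen discs is constant, each
$\la^i_k$ converges in $[0,\infty]$, and each $a^i_k$ converges in
$\R^2\cup\{\infty\}$. Keep the sequences which are frames in $U$. If there are
none, take one arbitrary frame. For a discarded index, $\la^i_k+|x-a^i_k|$ is
bounded below on $K$ by a positive constant when $k$ is large, while $d_k$ is
uniformly bounded above on $K$. So if $c\le1/10$ is small enough and
$s=2cd_k(x)$, then $B_s(x)\subset U$ and no index, kept or discarded, satisfies
(\ref{five}). Hence $B_s(x)$ is not heavy.
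\end{proof}

\begin{lemma}\label{limit}
Let $U$ be $B_1$ or $\R^2$, and let $U_k\subset U$ be open sets such that each
compact subset of $U$ lies in $U_k$ for $k$ large. Let $(u_k,\Om_k)$ be solutions
on $U_k$ with $\|\nabla u_k\|_2+\|\Om_k\|_2$ bounded. Then there is a solution
$(u,\Om)$ on $U$ such that, along a subsequence,
\[
\nabla u_k\to\nabla u\ \text{ in }L^1_{loc}(\R^2),\qquad
\Om_k\rightharpoonup\Om\ \text{ in }L^2(\R^2).
\]
\end{lemma}

\begin{proof}[Proof of lemma~\ref{limit}]
Take weak $L^2$ limits $\nabla u$ and $\Om$, and apply lemma~\ref{discs} to
$|\Om_k|^2$. By (\ref{reg}) and Rellich's theorem, $\nabla u_k\to\nabla u$ in
$L^2_{loc}(U\setminus Z)$ for a finite set $Z$. With the $L^2$ bound, this gives
the convergence in $L^1_{loc}(\R^2)$. It also shows that $(u,\Om)$ solves
(\ref{sys}) on $U\setminus Z$. Points have zero capacity, so there are smooth
functions $0\le\chi_j\le1$, equal to $1$ near $Z$, with $\chi_j\to0$ almost
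everywhere and $\|\nabla\chi_j\|_2\to0$. Testing with $(1-\chi_j)\varphi$, where
$\varphi\in C^\infty_c(U)$, and letting $j\to\infty$ gives (\ref{sys}) on $U$.
\end{proof}

To any sequence $(a_k,\la_k)$ in $\R^2\times(0,\infty)$ we associate the
isometries of $L^2(\R^2)$
\[
T_kF(y)=\la_k\,F(a_k+\la_ky).
\]
If $(u,\Om)$ is a solution, so is $(u(a_k+\la_k\,\cdot\,),T_k\Om)$, and its
gradient is $T_k\nabla u$. Two sequences $(a_k,\la_k)$ and $(a'_k,\la'_k)$ are
called {\it orthogonal} if
\[
\frac{\la_k}{\la'_k}+\frac{\la'_k}{\la_k}+\frac{|a_k-a'_k|}{\la_k+\la'_k}
\longrightarrow\infty .
\]
In that case, for all $F,G\in L^2(\R^2)$,
\begin{equation}\label{orth}
\int_{\R^2}|T_k^{-1}F|\,|(T'_k)^{-1}G|\,dx\to0,\qquad\text{and hence}\qquad
T_k(T'_k)^{-1}G\to0\ \text{ in }L^1_{loc}(\R^2).
\end{equation}
Indeed, by density we may take $F$ and $G$ bounded and supported in some $B_R$.
The integral is then at most $C\min(\la_k/\la'_k,\la'_k/\la_k)$, and it vanishes
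when $|a_k-a'_k|>R(\la_k+\la'_k)$.

\section{A Hardy type lemma}\label{hardy}

The integral $\int|\nabla v|/|x|$ is not controlled by $\|\Delta v\|_1$, as one
sees by smoothing $\log|x|$ near the origin. The obstruction disappears if only
the angular derivative is kept.

\begin{lemma}\label{H}
There is an absolute constant $C$ such that, for every $a\in\R^2$ and every
compactly supported $v\in W^{1,1}(\R^2,\R^n)$ with $\Delta v\in L^1$,
\[
\int_{\R^2}\frac{|\langle\nabla v(x),(x-a)^\perp\rangle|}{|x-a|^2}\,dx
\le C\int_{\R^2}|\Delta v|\,dx .
\]
\end{lemma}

\begin{proof}[Proof of lemma~\ref{H}]
We may assume that $a=0$. Since $v=\frac1{2\pi}\log|\cdot|*\Delta v$ and
$x^\perp\cdot x=0$, for almost every $x$ we have
\[
\langle\nabla v(x),x^\perp\rangle
=-\frac1{2\pi}\int_{\R^2}\frac{x^\perp\cdot y}{|x-y|^2}\,\Delta v(y)\,dy .
\]
By Fubini's theorem it suffices to bound
\[
I(y)=\int_{\R^2}\frac{|x^\perp\cdot y|}{|x|^2\,|x-y|^2}\,dx,\qquad y\ne0 .
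\]
This function is invariant under rotations and dilations, so it is constant. For
$|y|=1$ the numerator is at most $\min(|x|,|x-y|)$. The integrand is therefore
$O(|x|^{-1})$ near $0$, $O(|x-y|^{-1})$ near $y$ and $O(|x|^{-3})$ at infinity,
and the constant is finite.
\end{proof}

\section{Quantization of the angular energy}\label{ang}

\begin{proof}[Proof of theorem~\ref{main}]
By lemma~\ref{limit} we may assume that $u_k\rightharpoonup u_\infty$ in
$W^{1,2}(B_1)$, $\nabla u_k\to\nabla u_\infty$ in $L^1$ and
$\Om_k\rightharpoonup\Om_\infty$ in $L^2$, where $(u_\infty,\Om_\infty)$ is a
solution on $B_1$. We give this limit the index $0$, setting
$(\om^0,\Om^0)=(u_\infty,\Om_\infty)$ and $(a^0_k,\la^0_k)=(0,1)$.

\step{Step 1: Removing the bubbles}

Consider a subsequence and a family of $m\ge0$ pairwise orthogonal frames
$(a^i_k,\la^i_k)$ in $B_1$, $1\le i\le m$, whose isometries $T^i_k$ satisfy
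\begin{equation}\label{prof}
T^i_k\nabla u_k\to\nabla\om^i\ \text{ in }L^1_{loc}(\R^2),\qquad
T^i_k\Om_k\rightharpoonup\Om^i\ \text{ in }L^2(\R^2),
\end{equation}
where $(\om^i,\Om^i)$ is a solution on $\R^2$ and $\om^i$ is not constant. Note
that (\ref{prof}) also holds for $i=0$, and that $(0,1)$ is orthogonal to every
frame. Put $\Om^i_k=(T^i_k)^{-1}\Om^i$, so that $(\om^i_k,\Om^i_k)$ is a solution
with $\nabla\om^i_k=(T^i_k)^{-1}\nabla\om^i$. By (\ref{orth}) and (\ref{prof}),
\[
0\le\Big\|\Om_k-\sum_{i=1}^m\Om^i_k\Big\|_2^2
=\|\Om_k\|_2^2-\sum_{i=1}^m\|\Om^i\|_2^2+o(1),
\]
so (\ref{gap}) gives $m\le M/\eps_0$. We fix a subsequence and a family for which
$m$ is {\it maximal}, and set
\[
w_k=u_k-\sum_{i=0}^m\om^i_k\ \text{ on }B_1,\qquad
W_k=\nabla u_k-\sum_{i=0}^m\nabla\om^i_k\ \text{ on }\R^2 .
\]
Thus $W_k=\nabla w_k$ on $B_1$. By (\ref{orth}) and (\ref{prof}) again,
\begin{equation}\label{rem}
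T^i_kW_k\to0\ \text{ in }L^1_{loc}(\R^2)\qquad\text{for }0\le i\le m .
\end{equation}
We claim that, for every compact $K\subset B_1$,
\begin{equation}\label{morrey}
\sigma_k:=\sup_{x\in K,\ 0<s\le1}\ \frac1s\int_{B_s(x)}|W_k|\longrightarrow0 .
\end{equation}
If not, there are $\delta>0$, a subsequence, convergent points $x_k\in K$ and
radii $s_k\le1$ such that the isometries $T_k$ of $(x_k,s_k)$ satisfy
\[
\int_{B_1}|T_kW_k|=\frac1{s_k}\int_{B_{s_k}(x_k)}|W_k|\ge\delta .
\]
The sequence $(x_k,s_k)$ is orthogonal to $(a^i_k,\la^i_k)$ for $0\le i\le m$.
Otherwise, for some $R$ and infinitely many $k$, we would have
$B_{s_k}(x_k)\subset B_{R\la^i_k}(a^i_k)$ and $\la^i_k\le Rs_k$. This gives
$\delta\le R\int_{B_R}|T^i_kW_k|$, contrary to (\ref{rem}). The case $i=0$ shows
that $s_k\to0$, so $(x_k,s_k)$ is a frame in $B_1$. By lemma~\ref{limit}, along a
subsequence (\ref{prof}) holds in this frame for some solution $(\om,\Om)$ on
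$\R^2$. By (\ref{orth}), $T_kW_k\to\nabla\om$ in $L^1_{loc}$. Hence
$\int_{B_1}|\nabla\om|\ge\delta$ and $\om$ is not constant. This contradicts the
maximality of $m$ and proves (\ref{morrey}).

\step{Step 2: The weighted $L^3$ norm tends to zero}

The functions
\[
f_k=|\Om_k|^2+\sum_{i=0}^m|\Om^i_k|^2,\qquad
e_k=|\nabla u_k|^2+\sum_{i=0}^m|\nabla\om^i_k|^2
\]
are bounded in $L^1(B_1)$. Apply lemma~\ref{discs} to $f_k$ on $B_1$. Number the
resulting frames $m+1,\dots,l$ and attach to them the trivial solutions
$(\om^i,\Om^i)=(0,0)$. All the objects in the theorem are now defined, and $w_k$
is the remainder in (\ref{quant}). Property (\ref{light}) holds for the function
$d_k$ of the theorem, because including the first $m$ frames only lowers the
minimum.

Fix a compact $K\subset B_1$, take $c\le1/10$ as in (\ref{light}) and $k$ large,
and put $s(x)=cd_k(x)$. For $x\in K$ and $s=s(x)$, theorem~\ref{ereg} applies on
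$B_{2s}(x)$ to each of the $m+2$ terms of $w_k$. By H\"older's inequality,
(\ref{morrey}) and (\ref{reg}),
\begin{equation}\label{local}
\begin{split}
s\int_{B_s(x)}|\nabla w_k|^3
&\le\Big(\frac1s\int_{B_s(x)}|\nabla w_k|\Big)^{1/3}
\Big(s^2\int_{B_s(x)}|\nabla w_k|^4\Big)^{2/3}\\
&\le C\,\sigma_k^{1/3}\Big(\int_{B_{2s}(x)}e_k\Big)^{4/3}
\le C\,\sigma_k^{1/3}\int_{B_{2s}(x)}e_k .
\end{split}
\end{equation}
Choose a maximal family of points $x_j\in K$ such that the discs
$B_{s_j/4}(x_j)$, where $s_j=s(x_j)$, are disjoint. Since $s$ is
$\frac1{10}$-Lipschitz, the discs $B_{s_j}(x_j)$ cover $K$, and
$\frac45s_j\le s\le\frac65s_j$ on $B_{2s_j}(x_j)$. The discs $B_{2s_j}(x_j)$
containing a given point thus have comparable radii, and comparing areas bounds
their number by an absolute constant. Summing (\ref{local}) over $j$, we get
\begin{equation}\label{cubic}
\int_Kd_k\,|\nabla w_k|^3\,dx\le C\,\sigma_k^{1/3}\int_{B_1}e_k\,dx
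\longrightarrow0 .
\end{equation}

\step{Step 3: The weighted $L^1$ norm is bounded}

Each term of $w_k$ solves a system (\ref{sys}), so
$|\Delta w_k|\le\sqrt{f_ke_k}$ is bounded in $L^1(B_1)$. Take
$\zeta\in C^\infty_c(B_1)$ equal to $1$ near $K$, and set
$v_k=\zeta\,(w_k-\overline w_k)$, where $\overline w_k$ is the mean of $w_k$ on
$B_1$. As $\nabla w_k$ is bounded in $L^2$, Poincar\'e's inequality gives
$\|\Delta v_k\|_1\le C$.

Almost every $x$ is a point of differentiability of $d_k$ distinct from all the
$a^i_k$. If the index $i$ realizes the minimum defining $d_k(x)$, then
$\la^i_k+|\cdot-a^i_k|-d_k$ is minimal at $x$. Hence
\[
X_k(x)=\frac{(x-a^i_k)^\perp}{|x-a^i_k|}\qquad\text{and}\qquad
d_k(x)\ge|x-a^i_k| .
\]
Lemma~\ref{H}, applied once at each center, now gives
\[
\int_K\frac{|\langle\nabla w_k,X_k\rangle|}{d_k}\,dx
\le\sum_{i=1}^l\int_{\R^2}
\frac{|\langle\nabla v_k,(x-a^i_k)^\perp\rangle|}{|x-a^i_k|^2}\,dx
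\le C\,l\,\|\Delta v_k\|_1\le C .
\]
Inserting this bound and (\ref{cubic}) in (\ref{CS}) proves (\ref{quant}).

\step{Step 4: Convergence away from $S$}

By lemma~\ref{discs}, each point of $B_1\setminus S$ is the center of a fixed
disc on which $\int|\Om_k|^2\le\eps_0$ for $k$ large. By lemma~\ref{Lp},
$\nabla u_k$ is bounded in $L^p_{loc}(B_1\setminus S)$ for every $p<\infty$.
Since $\nabla u_k\to\nabla u_\infty$ in $L^1$, interpolation and Rellich's theorem
give the convergence in every $W^{1,p}_{loc}(B_1\setminus S)$. If
$|\Om_k|\le C(1+|\nabla u_k|)$, then $\Delta u_k$ is bounded in every
$L^p_{loc}(B_1\setminus S)$. So $u_k$ is bounded in every
$W^{2,p}_{loc}(B_1\setminus S)$, and it converges in
$C^{1,\eta}_{loc}(B_1\setminus S)$ for all $\eta<1$.
\end{proof}

We turn to the estimate on an annulus, which is independent of the above.

\begin{proof}[Proof of theorem~\ref{annulus}]
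Let $\mu$ be the supremum in the statement, $\overline u(x)$ the mean of $u$ on
the circle of radius $|x|$, and $A=\{\sqrt2\,r<|x|<R/\sqrt2\}$. For $x\in A$, the
disc $B_{|x|/4}(x)$ lies in $B_{2\rho}\setminus B_\rho$ with $\rho=|x|/\sqrt2$.
By (\ref{reg}) and Morrey's inequality, the oscillation of $u$ on $B_{|x|/8}(x)$
is at most $C\mu$. Hence $|u-\overline u|\le C\mu$ on $A$.

Take a radial $\chi\in C^\infty_c(A,[0,1])$, equal to $1$ on
$B_{R/2}\setminus B_{2r}$, with $\|\nabla\chi\|_2\le C$. The product
$\nabla\overline u\cdot\nabla(u-\overline u)$ has mean zero on each circle.
Testing (\ref{sys}) with $\chi(u-\overline u)$ therefore gives
\[
\int_A\chi\,|\nabla(u-\overline u)|^2
=\int_A(u-\overline u)\cdot\big(\chi\,\Om\cdot\nabla u
-\langle\nabla u,\nabla\chi\rangle\big)
\le C\mu\,(\|\Om\|_2+1)\,\|\nabla u\|_2 .
\]
Since $\p_\theta\overline u=0$, the theorem follows.
\end{proof}

\noindent{\bf Remark:} The constant has to depend on $\|\Om\|_2$. On the cylinder
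$(0,T)\times S^1$, put $e=(1,0,0)$ and $\nu=(0,\cos\theta,\sin\theta)$. For a
fixed small $\kappa>0$, the pair $u=te+\kappa\nu$,
$\Om=\kappa(\nu\otimes e-e\otimes\nu)\,dt$ satisfies the hypotheses. Its angular
energy is of order $T$, whereas $\mu\|\nabla u\|_2$ and $\|\Om\|_2$ are of order
$\sqrt T$.

\section{Quantization of the full energy for conformally invariant
Lagrangians}\label{conf}

By theorem~I.2 of \cite{Ri}, the Euler--Lagrange equation of (\ref{lag}) is
(\ref{sys}) with $\Om=\Lambda(u,\nabla u)$. Here $\Lambda(y,\xi)$ is linear in
$\xi$, and its coefficients are bounded continuous functions of $y\in N$, built
from the second fundamental form and from $d\beta$. The right-hand side is the
sum of a vector normal to $N$ and of a multiple of the vector dual to
$d\beta(\,\cdot\,,\p_1u,\p_2u)$. Consequently
\begin{equation}\label{perp}
\Delta u\cdot\p_1u=\Delta u\cdot\p_2u=0\quad\text{almost everywhere.}
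\end{equation}

\begin{proof}[Proof of theorem~\ref{full}]
We apply theorem~\ref{main} and keep the notation of its proof, so that
$\om^1,\dots,\om^m$ are the non-constant bubbles.

Since $\nabla u_k\in W^{1,4/3}_{loc}\subset L^4_{loc}$, the Hopf differential
$\phi_k=|\p_1u_k|^2-|\p_2u_k|^2-2i\,\p_1u_k\cdot\p_2u_k$ belongs to
$W^{1,1}_{loc}$, and (\ref{perp}) says that it is holomorphic. It is bounded in
$L^1(B_1)$, hence uniformly bounded on each compact $K\subset B_1$. For any unit
vector $X$ we have $|\nabla u_k|^2\le2|\langle\nabla u_k,X\rangle|^2+|\phi_k|$, so
\begin{equation}\label{hopf}
|\nabla u_k|\le2\,|\langle\nabla u_k,X\rangle|+C_K\quad\text{on }K .
\end{equation}
Taking $X=X_k$, we obtain
\[
\int_K|\nabla w_k|^2\le\int_K|\nabla w_k|
\Big(2|\langle\nabla w_k,X_k\rangle|+3\sum_{i=0}^m|\nabla\om^i_k|+C_K\Big).
\]
The first term tends to zero by (\ref{quant}). By (\ref{rem}) and the $L^2$
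bound, $|T^i_kW_k|\rightharpoonup0$ in $L^2(\R^2)$ for $0\le i\le m$. Hence
$\int|W_k|\,|\nabla\om^i_k|=\int|T^i_kW_k|\,|\nabla\om^i|\to0$ and
$\int_K|W_k|\to0$. This proves that $\nabla w_k\to0$ in $L^2(K)$.

It follows that $\nabla u_k$ converges in $L^2_{loc}$ away from
$a^1_\infty,\dots,a^m_\infty$. As $|\Om_k|\le C|\nabla u_k|$, every other point
is the center of a disc on which $\int|\Om_k|^2\le\eps_0$ for $k$ large, and
step~4 gives the convergence in $C^{1,\eta}_{loc}$.

It remains to identify the equations of the limits. Let
$\zeta\in C_c^\infty(B_1)$ equal $1$ on a compact neighborhood $K'$ of $K$. For
$a\in K$, use (\ref{hopf}) on $K'$ with $X=(x-a)^\perp/|x-a|$, the $W^{1,2}$
bound outside $K'$, and lemma~\ref{H}. This gives
\[
|u_k(a)|\le\frac1{2\pi}\int_{\R^2}\frac{|\nabla(\zeta u_k)|}{|x-a|}\,dx
\le C\,\|\Delta(\zeta u_k)\|_1+C\le C .
\]
So the maps $u_k(a^i_k+\la^i_k\,\cdot\,)$, $0\le i\le m$, are locally uniformly
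bounded. By (\ref{prof}), after passing to a subsequence and adding constants to
$\om^1,\dots,\om^m$, they converge almost everywhere to $\om^i$ together with
their gradients. Thus $\om^i$ takes values in $N$, and
$T^i_k\Om_k\to\Lambda(\om^i,\nabla\om^i)$ almost everywhere. This pointwise limit
equals the weak limit $\Om^i$, so $\om^i$ solves the Euler--Lagrange equation.
\end{proof}

\appendix
\section{$L^p$ estimates with a threshold independent of $p$}

The smallness threshold in \cite{ST} depends on the exponent, whereas
theorem~\ref{main} requires one finite set $S$ for all $p$. We therefore check
that the constant $\eps_0$ of theorem~\ref{ereg} works for every exponent. The
argument is the usual comparison with harmonic functions.

\begin{lemma}\label{Lp}
Let $(u,\Om)$ be a solution on $B_4$ with $\int_{B_4}|\Om|^2\le\eps_0$. Then
$\|\nabla u\|_{L^p(B_1)}\le C(n,p)\,\|\nabla u\|_{L^2(B_4)}$ for every
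$1\le p<\infty$.
\end{lemma}

\begin{proof}[Proof of lemma~\ref{Lp}]
Assume that $\|\nabla u\|_{L^2(B_4)}=1$. Fix $x\in B_1$ and $0<\tau\le1/2$. For
$0<r\le1$ set
\[
E(r)=\|\nabla u\|_{L^2(B_r(x))},\qquad
\gamma(r)=\|\Om\|_{L^2(B_r(x)\setminus B_{\tau^4r}(x))}.
\]
Let $h$ be the harmonic function on $B_{r/2}(x)$ with the boundary values of $u$.
By (\ref{reg}), Morrey's inequality and the maximum principle, $|u-h|\le CE(r)$.
By (\ref{reg}) and H\"older's inequality, $E(\tau^4r)\le C\tau^2E(r)$. We test
(\ref{sys}) with $u-h$ and split the integral at the radius $\tau^4r$:
\[
\int_{B_{r/2}(x)}|\nabla(u-h)|^2
\le CE(r)\int_{B_{r/2}(x)}|\Om|\,|\nabla u|
\le C\big(\tau^2+\gamma(r)\big)E(r)^2 .
\]
Since $h$ minimizes the energy and $|\nabla h|^2$ is subharmonic,
$\|\nabla h\|_{L^2(B_{\tau r}(x))}\le2\tau E(r)$. So, with $C_0$ depending only
on $n$,
\begin{equation}\label{decay}
E(\tau r)\le C_0\,\tau\,E(r)\qquad\text{whenever }\gamma(r)\le\tau^2 .
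\end{equation}

Put $\alpha=1/(2p)$ and choose $\tau$ with $C_0\tau\le\tau^{1-\alpha}$. As
$\sum_{j\ge0}\gamma(\tau^j)^2\le4\eps_0$, the condition in (\ref{decay}) fails
for at most $4\eps_0\tau^{-4}$ of the radii $r=\tau^j$. At those radii we use
$E(\tau r)\le E(r)$. Iteration gives $E(r)\le C_p\,r^{1-\alpha}$ for $r\le1$.

The mean $g_r(x)$ of $\nabla u$ on $B_r(x)$ thus satisfies
$|g_r|\le C_p\,r^{-\alpha}$ on $B_1$. On the other hand, (\ref{reg}) gives
$\|\nabla u-g_r\|_{L^1(B_1)}\le r\|\nabla^2u\|_{L^1(B_2)}\le Cr$. By Chebyshev's
inequality,
\[
\big|\{x\in B_1:\ |\nabla u(x)|>C_p\,r^{-\alpha}+1\}\big|\le Cr
\qquad\text{for }0<r\le1 .
\]
Hence $|\{x\in B_1:|\nabla u(x)|>t\}|\le C'_p\,t^{-2p}$ for all $t>0$, and the
lemma follows.
\end{proof}

\end{document}
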